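\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\oa}{\overline{a}}
\newcommand{\oz}{\overline{z}}
\newcommand{\og}{\overline{\gamma}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}

\title{Relative Internality and a Main Gap over a Predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a countable theory whose models are fibred over a stably embedded predicate $P$, with $P$-internal fibres. No stability is assumed. We show that two chain conditions on the binding groups of the fibres govern the existence and the number of models with a given $P$-part. Either every $P$-part of size $\kappa$ carries at least one and at most $\kappa^{\aleph_0}$ models, or the maximal number $2^{\kappa}$ is attained in an explicit family of cardinals. In particular, if some model of the theory of $P$ is not a $P$-part, then for some $n$ there are $2^{\aleph_n}$ models of size $\aleph_n$ over a single $P$-part. This gives, in ZFC and for all $2$-analysable covers, a non-structure theorem of the kind conjectured by Shelah and Usvyatsov.
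\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
An internal set is determined by its base up to the action of a binding group. For a family of internal sets, the binding groups of the fibres interact. Jimenez \cite{Jim} organized this interaction, in stable theories, into a Delta groupoid and a projective system of groups, and used the collapse of that system to decide when a $2$-analysable type is internal. In this paper we drop stability, and use these groups to answer a more basic question: how many models have a prescribed base, and is there always one?

Our setup is the following. The theory $T$ is complete and countable, and $P$ is an infinite stably embedded predicate. We write $T^P$ for the theory of the structure induced on $P$. A \emph{model over} $N\models T^P$ is a model $M$ of $T$ with $P(M)=N$. One says that $T$ has the \emph{Gaifman property} if there is a model over every $N$. We let $I(\kappa)$ be the supremum, over all $N$ of size $\kappa$, of the number of models over $N$ up to isomorphism over $N$. For a single internal set, existence is known \cite[Remark 2.3]{Pil}:

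\begin{theorem}[Pillay]
If the monster model $\MM$ is almost internal to $P$, then $T$ has the Gaifman property.
\end{theorem}

This fails for families of internal sets (Example \ref{example}), which are our subject.

\begin{definition}
The theory $T$ is a \emph{relatively internal cover} if there is an $\emptyset$-definable map $\pi$ from a set $Q\subseteq \MM^{eq}$ to $P^{eq}$, with $P$-internal fibres, such that $\MM\subseteq\acl(Q\cup P)$.
\end{definition}

In section \ref{chains} we define two chain conditions $(\mathrm{E}_n)$ and $(\mathrm{C}_n)$. The first says that certain chains of relative binding groups stop. The second, which is weaker, says that they stop locally and up to finite index. Our main result is:

\begin{theorem}\label{main}
Let $T$ be a relatively internal cover.
\begin{enumerate}
\item If $(\mathrm{E}_n)$ holds for all $n\geq 1$, then $T$ has the Gaifman property and $I(\kappa)\leq\kappa^{\aleph_0}$ for all $\kappa$.
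\item If $(\mathrm{C}_m)$ holds for all $m$, but $(\mathrm{E}_n)$ fails for some $n\geq 1$, then $T$ has the Gaifman property and $I(\kappa)=2^{\kappa}$ whenever $\kappa^{\beth_{n-1}}<2^{\kappa}$.
\item Otherwise, let $n$ be least such that $(\mathrm{C}_n)$ fails. Let $\nu=\nu^{<\nu}$ be infinite and $\kappa=\nu^{+n}$. Then some $N$ of size $\kappa$ carries $2^{\kappa}$ models, none of which embeds elementarily in another over $N$. If $\nu$ is uncountable, there is such an $N$, with $2^\kappa$ such models, in every cardinality $\lambda\geq\kappa$.
\end{enumerate}
\end{theorem}

The cardinal $\nu=\aleph_0$ is always allowed in (3). Recall that $\MM$ is \emph{$2$-analysable} in $P$ if it maps definably, with parameters, to an internal set, with internal fibres.

\begin{cor}\label{twostep}
Suppose that $\MM$ is $2$-analysable in $P$. If $I(\aleph_n)<2^{\aleph_n}$ for all $n\geq 1$, then $T$ has the Gaifman property. Moreover, either $I(\kappa)\leq\kappa^{\aleph_0}$ for all $\kappa$, or $I(\kappa)=2^\kappa$ for all the cardinals $\kappa$ in (2) or in (3) above, for some $n$.
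\end{cor}

Let us compare this with earlier work. Gaifman \cite{Gai} asked whether uniqueness of models over $P$ implies existence. The study of the number of models over $P$ began with Pillay and Shelah \cite{PS}. Shelah \cite{Sh} continued it for theories without two-cardinal models, obtaining non-structure in forcing extensions. Hart and Shelah \cite{HS} showed that uniqueness can stop at any $\aleph_k$. Shelah and Usvyatsov \cite{SU} conjectured that failure of the Gaifman property yields $2^\kappa$ models over $P$ in every cardinality $\lambda\geq\kappa$, for all large regular $\kappa$. They proved the structure half of their programme, deducing existence from the stability of finite systems of models, and left the non-structure half open. Zhang \cite{Zh} has refuted the conjecture as stated. On the positive side, stable theories have the Gaifman property, and Bays, Kaplan and Simon have announced the same for simple ones (see \cite{Pil}).

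Theorem \ref{main} supplies both halves for relatively internal covers, without forcing or prediction principles. Under GCH, it gives the conclusion conjectured in \cite{SU} for every $\kappa=\nu^{+n}$ with $\nu$ regular and uncountable. It also contains Gaifman's problem for these covers, but its point is that uniqueness can be weakened to having fewer than the maximal number of models. We do not treat arbitrary theories, nor all regular $\kappa$. For analyses of greater length we only obtain non-structure over one of the layers (Corollary \ref{layers}).

Several of the tools are borrowed. The torsors of section \ref{prelim} come from Hrushovski's groupoids \cite{Hr}. The induction on cardinality through finite-dimensional systems is Shelah's \cite{Sh, SU}. Twisting each stage by a coordinate that no isomorphism can have used yet is an idea of Eklof and Fuchs \cite{EF} in module theory. The counting in Theorem \ref{compact} is in the spirit of Devlin and Shelah \cite{DS}. The main new step is to reproduce a single bad configuration at stationarily many places of an $n$-fold filtration, with fresh coordinates available at each of them.

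The paper is organized as follows. In section \ref{prelim} we describe models by choices of points in torsors. In section \ref{chains} we introduce the chain conditions and prove the structure results. Section \ref{tower} builds the $P$-parts used in section \ref{many}, where we produce many models. Section \ref{last} contains the corollaries and an example.

We work in $\MM^{eq}$, and write $P$ for $P^{eq}$. Models of $T^P$ are viewed as elementary substructures of $P$. A structure is \emph{$\nu$-compact} if it realizes every finitely satisfiable set of fewer than $\nu$ formulas. Every structure is $\aleph_0$-compact.

\bigskip
\section{Preliminaries}\label{prelim}

\noindent
Until section \ref{last}, the theory $T$ is a relatively internal cover. We first replace the fibres by torsors.

\begin{lemma}
There are an $\emptyset$-definable set $B\subseteq P$ and $\emptyset$-definable families $(K_b)_{b\in B}$ and $(Y_b)_{b\in B}$ such that $K_b$ is a group in $P$ acting regularly on the right on $Y_b$, the $Y_b$ are pairwise disjoint, and $\MM\subseteq\acl(P\cup\bigcup_b Y_b)$.
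\end{lemma}

\begin{proof}
By compactness and stable embeddedness, there is an $\emptyset$-definable family of bijections $f_y:D_y\to\pi^{-1}(s)$, with $D_y\subseteq P$, in which every fibre occurs. We take $y$ to be the canonical parameter of $f_y$. Let $C_y$ be the set of permutations $f_y^{-1}f_{y'}$ of $D_y$, where $f_{y'}$ has the same domain and range as $f_y$. These permutations are uniformly coded in $P$, hence so is $C_y$.

Let $b$ code $(s,D_y,C_y)$, let $Y_b$ be the set of all $y$ with these data, and let $K_b=\{k\in C_y: kC_y=C_y\}$. Since $C_y$ contains the identity, $K_b$ is the full stabilizer of $C_y$ among permutations of $D_y$, so it is a group. If $f_{y'}=f_yk$, then $C_{y'}=k^{-1}C_y$. Hence $K_b$ acts regularly on $Y_b$. Finally $\pi^{-1}(s)\subseteq\dcl(y,P)$.
\end{proof}

A \emph{choice} on $A\subseteq P$ is a family $y=(y_a)_{a\in A\cap B}$ with $y_a\in Y_a$. Tuples $\oa$ from $A$ are always taken in $B$, and $y_{\oa}$ is the corresponding tuple of points of $Y_{\oa}=\prod_i Y_{a_i}$. The letter $h$ denotes an $\emptyset$-definable function from tuples of such points to $P$. By stable embeddedness, the type of $y$ over $P$ is determined by the values $h(y_{\oa})$. We write $\equiv$ for equality of types over $P$.

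\begin{definition}
Let $A\subseteq R\prec P$. A choice $y$ on $A$ is \emph{$R$-good} if all the values $h(y_{\oa})$ lie in $R$.
\end{definition}

Canonical parameters of definable subsets of $P$ are among these values. So if $y$ is $R$-good:
\begin{equation}\label{star}
\text{every subset of $P$ definable over $R\cup y$ is definable over $R$.}
\end{equation}
In particular, $\acl(R\cup y)\cap P=R$.

\begin{lemma}\label{models}
The models over $N$ are the sets $M_y=\acl(N\cup y)$, for $y$ an $N$-good choice on $N$. There is an elementary embedding $M_y\to M_{y'}$ over $N$ if and only if $y\equiv y'g$ for some $g\in\prod_b K_b(N)$. In this case the two models are isomorphic over $N$.
\end{lemma}

\begin{proof}
We check the Tarski--Vaught test for $M_y$. Since $M_y\cap P=N$, every subset of $P$ definable over $M_y$ is definable over $N$. Let $\theta(x)$ be a consistent formula over $M_y$. It has a solution algebraic over $P$ and a point of some $Y_{\oa}$, hence over $P$ and any point of $Y_{\oa}$. So there is a formula $\psi(x,\oz,p)$, with boundedly many solutions in $x$, such that some $\oa$ satisfies
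\[\forall\oz\in Y_{\oa}\ \exists p\in P\ \exists x\,(\theta(x)\wedge\psi(x,\oz,p)).\]
We can take $\oa$ in $N$, then $\oz=y_{\oa}$, and then $p$ in $N$. This gives a solution in $M_y$.

Conversely, a model over $N$ contains a choice $y$ on $N$, which is $N$-good, and it equals $M_y$ by elementarity. The rest follows because the points of $Y_b$ in $M_{y'}$ form the orbit $y'_bK_b(N)$.
\end{proof}

We now define the relative binding groups. Let $\Gamma_b$ be the group of permutations of $Y_b$ commuting with $K_b$. It is definable over $b$ and acts regularly on $Y_b$. Set
\[H^h_{\oa}=\{\gamma\in\Gamma_b: h(\gamma z,\oz)=h(z,\oz)\text{ for all }z\in Y_b,\ \oz\in Y_{\oa}\}.\]
Let $\Hc_b(A)$ be the family of all these subgroups, for all $h$ and all $\oa$ from $A$. It is closed under finite intersections. These groups depend only on $b$ and $\oa$, and not on any choice. Consequently, \emph{inclusions and bounds on indices between them are expressed by formulas of $T^P$}.

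Let $\hat h(z,\oz)\in P$ be the canonical parameter of the function $(k,\overline{k})\mapsto h(zk,\oz\overline{k})$. For fixed $\oz\in Y_{\oa}$, the fibres of $\hat h(\,\cdot\,,\oz)$ are the orbits of $H^h_{\oa}$. We call $\hat h(z,y_{\oa})$ the \emph{code} of the orbit of $z$.

Suppose that $y$ is $R$-good on $A$, and $b\in R\cap B$. Call an orbit of a group in $\Hc_b(A)$ \emph{rational} if it is definable over $R\cup y$. By \eqref{star}, this means that its code lies in $R$. A point $y_b$ extends $y$ to an $R$-good choice if and only if all its orbits are rational.

\begin{lemma}\label{small}
Let $R$ be $\nu$-compact and $A\subseteq R$, with $|A|\leq\nu$. Every $R$-good choice on a subset of $A$ extends to an $R$-good choice on $A$.
\end{lemma}

\begin{proof}
It is enough to add one point $y_b$. List the relevant groups in order type $\nu$. We pick a rational orbit of each in turn, keeping all finite intersections nonempty. At any stage, the codes of the admissible orbits of the next group are defined by fewer than $\nu$ formulas. These are finitely satisfiable, and over $R$ by \eqref{star}, so there is an admissible code in $R$. At the end, take $y_b$ in all the chosen orbits.
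\end{proof}

\bigskip
\section{The chain conditions}\label{chains}

\begin{definition}
An \emph{$n$-cube} is a structure $\Nc=(N;F_1,\dots,F_n)$, where $N\models T^P$ and each $F_j$ is the universe of an elementary substructure of $(N;F_1,\dots,F_{j-1})$. The $F_j$ are its \emph{faces}, and $\partial=\partial\Nc=F_1\cup\dots\cup F_n$ is its \emph{boundary}.
\end{definition}

If $\Nc'\prec\Nc$ are $k$-cubes, then $(\Nc,N')$ is a $(k+1)$-cube, and all $(k+1)$-cubes have this form.

\begin{definition}
Consider the following conditions on all $n$-cubes $\Nc$, all $b\in B(N)$ and all finite $c\subseteq N$.
\begin{itemize}
\item[$(\mathrm{E}_n)$] The family $\Hc_b(\partial\cup c)$ has a least element.
\item[$(\mathrm{C}_n)$] For each $h$, there are $H\in\Hc_b(\partial\cup c)$ and $r<\omega$ such that $[H:H\cap H^h_{\oa}]\leq r$ for all $\oa$ from $\partial\cup c$.
\end{itemize}
\end{definition}

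Clearly $(\mathrm{C}_0)$ holds, and $(\mathrm{E}_n)$ implies $(\mathrm{C}_n)$. So the three cases of Theorem \ref{main} are exclusive and exhaustive.

Suppose that $\Nc'\prec\Nc$ and that $b,c$ lie in $\Nc'$. Then either condition holds for $b,c$ in $\Nc'$ if and only if it holds in $\Nc$, and witnesses in $\Nc'$ remain witnesses in $\Nc$. For $(\mathrm{C}_n)$, this is because the requirement on $H$ and $r$ is first order. For $(\mathrm{E}_n)$, only the downward direction needs a word. If $H^h_{\oa}$ is least in $\Nc$, then by elementarity some $H^h_{\oa'}$, with $\oa'$ in $\Nc'$, is least among the groups given by this $h$. It is therefore equal to $H^h_{\oa}$. In particular, it is enough to test both conditions on countable cubes.

\begin{lemma}\label{indep}
Assume $(\mathrm{C}_k)$. Let $\Nc'\prec\Nc$ be $k$-cubes, with $N\prec R$. A choice on $N'\cup\partial\Nc$ which is $R$-good on $N'$ and on $\partial\Nc$ is $R$-good.
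\end{lemma}

\begin{proof}
Let $c\subseteq N'$ be finite and $b\in B(N')$. Assume that the choice is $R$-good on $\partial\Nc\cup c$. We show that we can add $b$. Given $h$, take a witness $H\in\Hc_b(\partial\Nc'\cup c)$ to $(\mathrm{C}_k)$. The orbit $Hy_b$ is rational, by goodness on $N'$. For $\oa$ from $\partial\Nc\cup c$, it meets only finitely many orbits of $H^h_{\oa}$. By \eqref{star}, their codes form a finite set definable over $R$, so they lie in $R$. One of them is the code of $H^h_{\oa}y_b$.
\end{proof}

Applying this to $F_j$ in $(N;F_1,\dots,F_{j-1})$, for $j=1,\dots,n$, we obtain:

\begin{cor}\label{faces}
Assume $(\mathrm{C}_k)$ for all $k<n$. A choice on the boundary of an $n$-cube which is $R$-good on each face is $R$-good.
\end{cor}

\begin{prop}\label{extend}
Let $\Nc$ be a $k$-cube, with $N\prec R$. Every $R$-good choice on $\partial\Nc$ extends to an $R$-good choice on $N$, under either of the following assumptions:
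\begin{enumerate}
\item $(\mathrm{C}_j)$ holds for all $j$;
\item $(\mathrm{C}_j)$ holds for all $j<n$, where $n\geq k$, the model $R$ is $\nu$-compact, and $|N|\leq\nu^{+(n-k)}$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), take $\nu=\aleph_0$. We induct on $|N|$, for all $k$ at once. If $|N|\leq\nu$, use Lemma \ref{small}. Otherwise $(\mathrm{C}_k)$ holds. Write $\Nc$ as the union of a continuous elementary chain of smaller cubes $\Nc_\alpha$. First extend the choice to $N_0$, by induction. Given an $R$-good choice on $\partial\Nc\cup N_\alpha$, extend it to $N_{\alpha+1}$ by applying the induction hypothesis to the $(k+1)$-cube $(\Nc_{\alpha+1},N_\alpha)$. At each step the result is $R$-good together with $\partial\Nc$, by Lemma \ref{indep}. At limits, take unions.
\end{proof}

With $k=0$ and $R=N$, this proves the Gaifman property in cases (1) and (2) of Theorem \ref{main}. The next proposition finishes case (1), since an $N$-good choice on a countable set has at most $|N|^{\aleph_0}$ possible types over $P$.

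\begin{prop}\label{unique}
Assume $(\mathrm{E}_k)$ for all $k\geq1$. Let $N_0\prec N$, and let $y,y'$ be $N$-good choices on $N$ with the same type over $P$ on $N_0$. Then $M_y$ and $M_{y'}$ are isomorphic over $N$.
\end{prop}

\begin{proof}
Call $g\in\prod_{a\in A\cap B}K_a(N)$ a \emph{matching} on $A$ if $y\equiv y'g$ on $A$. We prove the following by induction on infinite $\lambda$. For any $k\geq 1$, any cube $(N;F_1,\dots,F_k)$ and any $X\subseteq N$ of size at most $\lambda$, each matching on $\partial$ extends to $\partial\cup F$, for some elementary subcube $F\supseteq X$ of size at most $\lambda$.

For $\lambda=\aleph_0$, take any such $F$ and add its points one at a time. Let $g$ be a matching on $\partial\cup c$, with $c$ finite, and let $H^h_{\oa}$ be least in $\Hc_b(\partial\cup c)$. It is enough to find $g_b\in K_b(N)$ with
\[\hat h(y'_bg_b,\,y'_{\oa}g_{\oa})=\hat h(y_b,y_{\oa}).\]
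This equation has a solution in $K_b$, as $y_{\oa}\equiv y'_{\oa}g_{\oa}$. Its solution set is definable over $N$ by \eqref{star}, so it has a point in $N$.

For uncountable $\lambda$, build $F$ as the union of a continuous chain of smaller subcubes $F^\alpha$, obtaining $F^{\alpha+1}\supseteq F^\alpha$ from the induction hypothesis for $(N;F_1,\dots,F_k,F^\alpha)$. To conclude, apply the statement to the $1$-cube $(N;N_0)$ and $X=N$.
\end{proof}

\bigskip
\section{A tower of cubes}\label{tower}

\noindent
Fix a countable $n$-cube $A_n$, with $n\geq1$. For $k<n$, let $A_k$ be the last face of $A_{k+1}$, with the traces of the other faces. So $A_k$ is a $k$-cube, and $A_{k+1}$ is an elementary pair of $k$-cubes whose smaller member is $A_k$. We will build large models of $T^P$ in which $A_n$ is repeated many times.

Fix $\nu=\nu^{<\nu}$, and a countably incomplete $\nu^+$-good ultrafilter $U$ on $\nu$. Ultrapowers by $U$ are $\nu^+$-saturated \cite[section 6.1]{CK}. So for each $k<n$ there is an elementary embedding of $k$-cubes
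\[\sigma_k:A_{k+1}\to A_k^U\]
over $A_k$, where we forget the last face of $A_{k+1}$.

We use two kinds of iterated ultrapower. For a well-order $J$, let $A^{(J)}$ be the direct limit of the finite iterations along $J$ \cite[section 6.5]{CK}, with \emph{larger} indices applied \emph{first}. Thus $A^{(J\cup\{\gamma\})}=(A^U)^{(J)}$ if $\gamma>J$. For a well-order $\Lambda$, let $A^\Lambda$ be obtained by transfinite recursion: take one ultrapower for each element of $\Lambda$, in increasing order, and direct limits at limit stages. Both constructions are functorial for elementary embeddings of $A$ and order embeddings of the index set.

For $|J|<\nu$ and $i<\nu$, define the \emph{cell}
\[A(J,i)=\bigl(A^{(J)}\bigr)^{\,i\times[J]^{<\omega}}.\]
The product is ordered lexicographically, and finite subsets are ordered by size and then lexicographically. We call the pairs in $i\times[J]^{<\omega}$ \emph{coordinates}.

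These cells are too large, so we cut them down. Let $\mathfrak{N}\prec H(\chi)$, for $\chi$ large, have size $\nu$, contain $\nu$ as a subset, contain the data above, and be closed under sequences of length less than $\nu$. For $\tau<\nu$, replace $A_k(\tau,i)$ by its intersection with $\mathfrak{N}$, and transport this to every $J$ of order type $\tau$. All the maps between cells indexed by ordinals below $\nu$ lie in $\mathfrak{N}$, so they restrict to the new cells. For a well-order $X$, let $A_k[X]$ be the direct limit of the new cells with $J\subseteq X$.

\begin{lemma}\label{functor}
These structures have the following properties.
\begin{enumerate}
\item $A_k[X]$ is an elementary extension of $A_k$, of size at most $(|X|+\nu)^{<\nu}$. It is $\nu$-saturated if $\nu>\aleph_0$, and recursively saturated if $\nu=\aleph_0$. Order embeddings of $X$ induce elementary embeddings. Every element lies in $A_k[J]$ for some $J\subseteq X$ with $|J|<\nu$.
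\item If $k<n$ and $\gamma>X$, there is an elementary embedding of $k$-cubes $A_{k+1}[X]\to A_k[X\cup\{\gamma\}]$, natural in $X$, which is the identity on the last face $A_k[X]$.
\end{enumerate}
For $\og=(\gamma_1>\dots>\gamma_k)$ above $X$, let $\iota_{\og}:A_k[X]\to A_0[X\cup\og]$ be the composite of the embeddings in (2).
\begin{enumerate}
\setcounter{enumi}{2}
\item Let $N=A_0[Z]$, where $Z\supseteq X\cup\og$ and $\og$ is nonempty. There are models $R\prec R_i\prec N$, for $i<\nu$, depending only on $Z$ and $\og$, such that:
\begin{enumerate}
\item $R$ is $\nu$-compact, and contains $\iota_{\og}A_k[X]$ and each $A_0[Z\setminus\{\gamma_j\}]$;
\item each element of $N$ lies in $R_i$ for all large $i$;
\item each infinite subset of $P$ defined by fewer than $\nu$ formulas over $N$ has, for all large $i$, a point in $N\setminus R_i$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
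We argue with the original cells. Each statement used about them concerns fewer than $\nu$ parameters and a set of formulas belonging to $\mathfrak{N}$, so it survives the cutting down.

For (1), note that $\nu$ is regular, so fewer than $\nu$ parameters lie in one cell $(J,i)$. Every type over them is realized at the coordinate $(i,\emptyset)$. For (2), apply the construction to $\sigma_k$, and use $(A_k^U)(J,i)\subseteq A_k(J\cup\{\gamma\},i)$. The image uses only coordinates $(i',v)$ with $v\subseteq J$.

For (3), let $R_i$ be obtained by omitting the coordinate $(i,\og)$ from all cells, and $R$ by omitting all of these coordinates. Then (a) follows from what was just said, and (b) is clear. For (c), let the parameters lie in the cell $(J,i_0)$, with $\og\subseteq J$, and let $i>i_0$. The stage of the iteration just before $(i,\og)$ contains infinitely many points of our set, by saturation. A sequence of distinct such points defines, at the coordinate $(i,\og)$, a point of the set which is not in the preceding stage of any cell. It does not belong to $R_i$, because $C^U\cap D=C$ whenever $C\prec D$, so that no later ultrapower can put it there.
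\end{proof}

We will view $\iota_{\og}A_k[X]$ as a $k$-cube. Its relevant feature is that, for $\gamma$ between $X$ and $\og$, the $(k+1)$-cube $\iota_{\og\gamma}A_{k+1}[X]$ has last face $\iota_{\og}A_k[X]$. When that face is forgotten, it is an elementary subcube of $\iota_{\og}A_k[X\cup\{\gamma\}]$.

\bigskip
\section{Many models}\label{many}

\noindent
We begin with case (3) of Theorem \ref{main}. The models will differ at stationarily many places, according to whether one point is chosen with or without fresh coordinates.

\begin{theorem}\label{wild}
Let $n$ be least such that $(\mathrm{C}_n)$ fails, let $\nu=\nu^{<\nu}$ and $\kappa=\nu^{+n}$. Then the conclusion of Theorem \ref{main}(3) holds.
\end{theorem}

\begin{proof}
Let the countable cube $A_n$, together with $b$, $c$ and $h$, witness the failure of $(\mathrm{C}_n)$. Let $N=A_0[\kappa]$, which has size $\kappa$.

\smallskip
\emph{The tree of cubes.} A node of length $k\leq n$ will be a pair $(X,\og)$, where $\og$ is a decreasing $k$-tuple above $X$, and $X\subseteq\kappa$ has size and cofinality $\nu^{+(n-k)}$. Its cube is $\Nc=\iota_{\og}A_k[X]$. The root is $(\kappa,\emptyset)$.

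If $k<n$, write $X$ as the union of a continuous increasing chain $(X_\alpha)_{\alpha<\nu^{+(n-k)}}$ of sets of size $\nu^{+(n-k-1)}$, such that $X_{\alpha+1}$ contains some $\gamma^\alpha>X_\alpha$. Put $\Nc_\alpha=\iota_{\og}A_k[X_\alpha]$. The children of the node are the pairs $(X_\alpha,\og\gamma^\alpha)$, for $\alpha$ of cofinality $\nu^{+(n-k-1)}$. For such $\alpha$ we have $\Nc_\alpha=\bigcup_{\beta<\alpha}\Nc_\beta$. The cube of the child has last face $N_\alpha$, and it is an elementary $k$-subcube of $\Nc_{\alpha+1}$.

Each leaf is an elementary extension of $A_n$. We keep the names $b$ and $c$ for their images in it, and write $R$ and $R_i$ for the models attached to its tuple $\og$ by Lemma \ref{functor}(3).

\begin{claim}\label{twist}
Every $N$-good choice on the boundary $\partial$ of a leaf extends to an $N$-good choice $y$ on the leaf with the following property. For unboundedly many $i<\nu$, there is $\oa$ from $\partial\cup c$ such that $\hat h(y_b,y_{\oa})\notin R_i$.
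\end{claim}

\begin{proof}
First extend the choice to $c$. Note that $b\notin\partial\cup c$, since otherwise $\Hc_b(\partial\cup c)$ would contain the trivial group. We choose $y_b$ as in Lemma \ref{small}, inserting $\nu$ extra steps.

At such a step, we have chosen rational orbits of fewer than $\nu$ groups. The failure of $(\mathrm{C}_n)$ for $b,c,h$ persists in the leaf. So for each finite intersection $H$ of these groups and each $r$, some $H^h_{\oa}$ has $[H:H\cap H^h_{\oa}]>r$. Such an $\oa$ also works for all groups containing $H$. By the saturation of the leaf, a single $\oa$ from $\partial\cup c$ gives infinite index for all these $H$.

The codes of the $H^h_{\oa}$-orbits compatible with our previous choices then form an infinite set. By \eqref{star}, it is defined by fewer than $\nu$ formulas over $N$. By Lemma \ref{functor}(3c), we can pick a code in $N\setminus R_i$, with $i$ as large as we like. Once $y_b$ is chosen, extend to the rest of the leaf by Lemma \ref{small}.
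\end{proof}

\emph{The models.} We define two ways, \emph{plain} and \emph{twisted}, of extending an $N$-good choice from the boundary of a node to its cube.

At a leaf, the twisted extension is given by Claim \ref{twist}. The plain extension is given by Lemma \ref{small}, and is taken to be $R$-good whenever the choice on the boundary is $R$-good. This is possible by Lemma \ref{functor}(3a).

At a node of length $k<n$, we proceed along the chain $(\Nc_\alpha)$. When we reach the index $\alpha$ of a child, the choice is already defined on the boundary of that child. We extend it to the cube of the child, in the same way (plain or twisted) as the node. All the other steps, including the one from the child to $\Nc_{\alpha+1}$, are provided by Proposition \ref{extend}(2). Lemma \ref{indep} shows that the choice remains $N$-good together with the boundary of the node.

Now let $S\subseteq\kappa$ be a set of ordinals of cofinality $\nu^{+(n-1)}$. Run this construction at the root, extending to the child of index $\alpha$ in the twisted way if $\alpha\in S$, and in the plain way otherwise. We obtain an $N$-good choice $y^S$ on $N$, and hence a model $M_S$ over $N$.

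\begin{claim}\label{nonemb}
If $S\setminus S'$ is stationary, then $M_S$ does not embed elementarily in $M_{S'}$ over $N$.
\end{claim}

\begin{proof}
Otherwise $y^S\equiv y^{S'}g$ for some $g\in\prod_aK_a(N)$. Consider a node $(X,\og)$ of length $k<n$. To each $\beta$, associate the elements $g_a$ and $h'(y^{S'}_{\oa})$, for all $a$ and $\oa$ from $N_\beta$ and all $h'$. There are fewer than $\nu^{+(n-k)}$ of them, and each lies in some $A_0[J]$ with $|J|<\nu$. So for a club of $\alpha$, the elements associated with the $\beta<\alpha$ lie in models $A_0[J]$ with $J\cap X\subseteq X_\alpha$. In particular they lie in $A_0[\kappa\setminus\{\gamma^\alpha\}]$.

Starting from the root, pass repeatedly to a child whose index is in this club, taking the first index in $S\setminus S'$. We arrive at a leaf, with tuple $\og=(\gamma_1,\dots,\gamma_n)$. Its $j$-th face is contained in the last face of its ancestor of length $j$. So on this face the elements $g_a$, and the values of $y^{S'}$, lie in $A_0[\kappa\setminus\{\gamma_j\}]\subseteq R$. By Corollary \ref{faces}, the choice $y^{S'}$ is $R$-good on the boundary $\partial$. As it was extended in the plain way, it is $R$-good on the whole leaf.

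For all large $i$, the model $R_i$ contains $g_b$ and the finitely many $g_a$ with $a\in c$. For such $i$, and any $\oa$ from $\partial\cup c$,
\[\hat h(y^S_b,y^S_{\oa})=\hat h(y^{S'}_bg_b,\,y^{S'}_{\oa}g_{\oa})\in\dcl\bigl(\hat h(y^{S'}_b,y^{S'}_{\oa}),g_b,g_{\oa},b,\oa\bigr)\cap P\subseteq R_i.\]
But $y^S$ was extended to this leaf in the twisted way, a contradiction.
\end{proof}

Split the ordinals below $\kappa$ of cofinality $\nu^{+(n-1)}$ into $\kappa$ stationary sets. Taking unions over $2^\kappa$ pairwise incomparable subfamilies gives $2^\kappa$ sets $S$, any two of which have stationary differences. This proves the statement for $\kappa$.

Finally, let $\nu>\aleph_0$ and $\lambda\geq\kappa$. Let $(-)^*$ denote the direct limit of the finite iterated ultrapowers along $\lambda$, by a nonprincipal ultrafilter on $\omega$. As $\kappa^{\aleph_0}=\kappa$, the $M_S^*$ are models of size $\lambda$ over $N^*$. An embedding of $M_S^*$ in $M_{S'}^*$ over $N^*$ gives elements $g_a\in K_a(N^*)$, for $a\in B(N)$, as before. Each is represented by a function with countable range. So it lies in $A_0[J]^*$ for some $|J|<\nu$, and in $R_i^*$ for all large $i$. Since $R_i^*\cap N=R_i$, the proof of Claim \ref{nonemb} applies.
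\end{proof}

We turn to case (2). Here the failure of $(\mathrm{E}_n)$ may involve only finite indices, so there may be no room for fresh coordinates. On the other hand, choices can always be extended, and this lets us count.

\begin{theorem}\label{compact}
Assume that $(\mathrm{C}_m)$ holds for all $m$, and that $(\mathrm{E}_n)$ fails, with $n\geq1$. If $\kappa^{\beth_{n-1}}<2^\kappa$, then $I(\kappa)=2^\kappa$.
\end{theorem}

\begin{proof}
Let the countable cube $A_n$, together with $b$ and $c$, witness the failure, and take $\nu=\aleph_0$ in section \ref{tower}. Then each element of $A_0[W]$ is described by a finite tuple from $W$ and one of countably many \emph{terms}, that is, elements of the $A_0[m]$ for $m<\omega$.

Let $\mu_n=\aleph_0$, let $\mu_k=2^{\mu_{k+1}}$ for $0<k<n$, and let $\mu_0=\kappa$. So $\mu_1=\beth_{n-1}<\kappa$. Let $X_n=\emptyset$, and let $X_k$ be $X_{k+1}$ followed by $\mu_k$ new points.

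Let $W$ be a well-order containing $X_k$ and a decreasing $k$-tuple $\og$ above it. Put $R=A_0[W]$ and $\Nc=\iota_{\og}A_k[X_k]$. Say that two $R$-good choices $y,y'$ on $\Nc$ are \emph{linked} if $y'\equiv yg$, where $g$ is trivial on $\partial\Nc$ and has its entries in $A_0[W']$ for some well-order $W'\supseteq W$. Whether a given $g$ satisfies $y'\equiv yg$ depends only on its type over $R$. Indeed, this is a conjunction of equations $h(y'_{\oa})=h(y_{\oa}g_{\oa})$, which are formulas over $R$ by \eqref{star}.

\begin{claim}\label{two}
If $1\leq k\leq n$, every $R$-good choice on $\partial\Nc$ has two $R$-good extensions to $\Nc$ which are not linked.
\end{claim}

We prove this by downward induction on $k$, and the same argument will give the theorem at $k=0$. We may assume that $|W|\leq\mu_k$. For we can shrink $W$ to a subset supporting the values of the given choice, and choices not linked over a subset are not linked over $W$.

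Let $k=n$, so that $R$ is countable. Extend the choice to $c$. The family $\Hc_b(\partial\Nc\cup c)$ has no least element. So every rational orbit contains at least two orbits of some smaller group, and hence two rational ones, by \eqref{star}. A binary tree of such choices yields $2^{\aleph_0}$ extensions with distinct types over $P$. Each extends to $\Nc$ by Lemma \ref{small}. If $y$ is one of them, the type on $\partial\Nc\cup c\cup\{b\}$ of a choice linked to $y$ is determined by the type over $R$ of the finite tuple $(g_c,g_b)$. There are countably many possibilities, because a countable well-order has countably many cuts. So one of our extensions is not linked to $y$.

Now let $0\leq k<n$, and assume the claim for $k+1$. Enumerate $X_k\setminus X_{k+1}$ in increasing order as $(\gamma^i)_{i<\mu_k}$, and let $X^i$ be the set of predecessors of $\gamma^i$ in $X_k$. The cubes
\[\mathcal{C}_i=\iota_{\og\gamma^i}A_{k+1}[X_{k+1}]\]
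all have the same last face $F=\iota_{\og}A_k[X_{k+1}]$, and their other faces lie in $\partial\Nc$.

For $\eta\in2^{\mu_k}$, we build an $R$-good extension $y^\eta$ of the given choice. First extend it to $F$, independently of $\eta$. At stage $i$ we have a choice on $\partial\Nc\cup\iota_{\og}A_k[X^i]$, depending only on $\eta{\restriction}i$. It has two unlinked extensions to $\mathcal{C}_i$, and we take one or the other according to $\eta(i)$. We then extend along the elementary inclusions
\[\mathcal{C}_i\prec\iota_{\og\gamma^i}A_{k+1}[X^i]\quad\text{and}\quad\iota_{\og\gamma^i}A_{k+1}[X^i]\prec\iota_{\og}A_k[X^i\cup\{\gamma^i\}],\]
of $(k+1)$-cubes and of $k$-cubes respectively. Proposition \ref{extend}(1) provides the extensions, and Lemma \ref{indep} shows that the choice stays $R$-good.

We show that at most $\mu_k^{\mu_{k+1}}$ of the $y^\eta$ are linked to any given choice $z$. Suppose $y^\eta\equiv zg^\eta$, with entries in $A_0[W_\eta]$. The restriction of $g^\eta$ to $F$ involves at most $\mu_{k+1}$ indices. Record its terms, together with the order type over $W$ of these indices. There are at most $\mu_k^{\mu_{k+1}}$ possible records.

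If $\eta\neq\eta'$ have the same record, amalgamate $W_\eta$ and $W_{\eta'}$ as linear orders over $W$ and the corresponding indices. The result is a union of two well-ordered sets, so it is a well-order. In it, $g^\eta$ and $g^{\eta'}$ agree on $F$. Hence
\[y^{\eta'}\equiv y^\eta(g^\eta)^{-1}g^{\eta'},\]
and the multiplier is trivial on $\partial\Nc\cup F$. If $i$ is the first place where $\eta$ and $\eta'$ differ, this links the two extensions chosen for $\mathcal{C}_i$, a contradiction.

If $k\geq1$, then $\mu_k^{\mu_{k+1}}=\mu_k<2^{\mu_k}$, so two of the $y^\eta$ are not linked. This proves Claim \ref{two}. If $k=0$, take $W=X_0$, so that $R=N$ has size $\kappa$. We obtain $2^\kappa$ models over $N$. By Lemma \ref{models}, each isomorphism class contains at most $\kappa^{\mu_1}<2^\kappa$ of them. So there are $2^\kappa$ classes.
\end{proof}

This completes the proof of Theorem \ref{main}.

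\bigskip
\section{Analysable covers}\label{last}

\begin{proof}[Proof of Corollary \ref{twostep}]
Call a finite tuple $e$ \emph{suitable} if it defines a map from $\MM$ to $P$ with internal fibres. Such tuples exist by assumption. By compactness, some consistent formula consists of suitable tuples, so every model contains one. The theory $T(e)$ obtained by naming a suitable $e$ is a relatively internal cover. By stable embeddedness, its induced structure on $P$ is that of $T$, with countably many constants added.

Given $N\models T^P$, take a countable $N_0\prec N$. By the omitting types theorem there is a model over $N_0$ \cite[Lemma 1.7]{Pil}. Choose a suitable $e$ in it. Then $N$ expands to a model of $T(e)^P$. So if every $T(e)$ has the Gaifman property, then so does $T$.

If some $T(e)$ is in case (2) or (3) of Theorem \ref{main}, we get $2^\kappa$ models of $T(e)$ of size $\kappa$ over a common $P$-part, for the cardinals $\kappa$ listed there. Forgetting $e$ identifies each of them with at most $\kappa$ others, so $I(\kappa)=2^\kappa$. In case (3), this includes $\kappa=\aleph_n$, which proves the first assertion.

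Otherwise every $T(e)$ is in case (1). There are at most $|N|^{\aleph_0}$ ways of interpreting the new constants in $N$, so $I(\kappa)\leq\kappa^{\aleph_0}$.
\end{proof}

For longer analyses, we can work one layer at a time.

\begin{cor}\label{layers}
Let $P=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_m$ be stably embedded $\emptyset$-definable sets, with $\MM\subseteq Q_m$, such that the structure induced on each $Q_{i+1}$ is a relatively internal cover of $Q_i$. If $T$ does not have the Gaifman property, then for some $i<m$ and $n\geq1$ there are $2^{\aleph_n}$ models of $T$ of size $\aleph_n$ with the same $Q_i$-part, pairwise non-isomorphic over it.
\end{cor}

\begin{proof}
If every step satisfied every $(\mathrm{C}_n)$, we could build a model over any $N$ in $m$ steps. So let $n$ be least such that $(\mathrm{C}_n)$ fails at some step $i$. Theorem \ref{wild} gives $2^{\aleph_n}$ possible $Q_{i+1}$-parts of size $\aleph_n$ over one $Q_i$-part. By the minimality of $n$ and Proposition \ref{extend}(2), with $k=0$ and $\nu=\aleph_0$, each of them extends through the remaining steps.
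\end{proof}

Existence can really fail for relatively internal covers, and the obstruction is cohomological.

\begin{example}\label{example}
By Mitchell's theorem \cite{Mit}, the ordered set $\omega_2$ has cohomological dimension $3$. So some projective inverse system $F$ of abelian groups on $\omega_2$ has $\varprojlim^3F\neq0$. We may take $F$ free, so that its transition maps are injective. Put $G_\alpha=F_0/F_\alpha$. This system has surjective transition maps $p$. Since constant systems are acyclic, $\varprojlim^2G\cong\varprojlim^3F\neq0$. Let $u(\alpha,\beta,\gamma)\in G_\alpha$, for $\alpha<\beta<\gamma$, be a cocycle which is not a coboundary. Let $N$ be the structure consisting of $\omega_2$, the system $G$, and $u$.

Let $T$ say that $P$ is a model of $\mathrm{Th}(N)$, equipped with a $G_\alpha$-torsor $Y_\alpha$ for each $\alpha$, and maps $d:Y_\alpha\times Y_\beta\to G_\alpha$ for $\alpha<\beta$, such that
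\begin{align*}
d(x+g,\,y+g')&=d(x,y)-g+p(g'),\\
d(x,y)+p\,d(y,z)-d(x,z)&=u(\alpha,\beta,\gamma)
\end{align*}
for $x\in Y_\alpha$, $y\in Y_\beta$ and $z\in Y_\gamma$.

A model over a given $P$-part amounts to a cochain with coboundary $u$, taken up to coboundaries. On a countable index set, both $\varprojlim^1$ and $\varprojlim^2$ of a surjective system vanish. So there is exactly one model over each countable model of $\mathrm{Th}(N)$. By the usual compactness argument, $T$ is complete and induces no new structure on $P$ (see \cite[section 12.5]{Hod}). Moreover $P$ is stably embedded \cite[Corollary 1.10]{Pil}. Thus $T$ is a relatively internal cover, and there is no model over $N$.
\end{example}

Two questions remain. First, in case (3) of Theorem \ref{main}, we do not know whether ZFC alone provides a proper class of cardinals $\kappa$ with $I(\kappa)=2^\kappa$. Second, it would be interesting to replace $Q_i$ by $P$ in Corollary \ref{layers}. The difficulty is that an isomorphism over $P$ need not preserve the fibres of the higher layers, and may absorb a twist into an automorphism of the lower ones.

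\end{document}
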